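\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\hg}{\hat g}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Aubin's lemma and the Yamabe problem on covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Yamabe constant of a closed conformal manifold of positive type increases strictly on passing to any nontrivial covering, finite or infinite, by an amount which is bounded below independently of the covering. We also show that the Yamabe constant of every normal covering is attained, and that this can fail for coverings which are not normal. No hypothesis is made on the fundamental group. This removes the separability assumption from the results of Akutagawa and Neves \cite{AN} and Akutagawa \cite{Ak}. Along the way we determine the complete manifolds of nonnegative scalar curvature whose Yamabe constant equals that of the sphere.
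\end{abstract}

\section*{Introduction}

This paper concerns the behaviour of the Yamabe problem under coverings. Let $(N,g)$ be a connected Riemannian manifold without boundary, of dimension $n\geq3$ and not necessarily compact. Write $p=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. The Yamabe constant $Y(N)=Y(N,[g])$ is the infimum of
\begin{equation*}
Q(f)=\frac{E(f)}{\|f\|_p^2},\qquad E(f)=\int_N\left(|\nabla f|^2+c_n\scal_g f^2\right)dV_g,
\end{equation*}
over nonzero Lipschitz functions of compact support. It depends only on the conformal class, and is never larger than the constant $Y_n$ of the round sphere. For closed manifolds, the theorems of Aubin \cite{Au1} and Schoen \cite{S} say that the infimum is attained, and is strictly less than $Y_n$ unless the manifold is conformal to the sphere; see \cite{LP} for an account.

Now let $M$ be closed with $Y(M)>0$, and give a connected covering $M'$ the lifted conformal class. Aubin's lemma \cite{Au2} asserts that
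\begin{equation}
Y(M)<Y(M')
\tag{$*$}\label{aubin}
\end{equation}
whenever the covering is finite and nontrivial. Akutagawa and Neves \cite{AN} needed a version for infinite coverings in their classification of the $3$-manifolds whose Yamabe invariant exceeds that of $\RR P^3$. Akutagawa \cite{Ak} subsequently proved \eqref{aubin} for those infinite coverings for which $\pi_1(M')$ is the intersection of a descending chain of subgroups of finite index in $\pi_1(M)$. For normal coverings of this kind he also obtained $Y(M')$ as a limit of Yamabe constants of finite coverings, and proved an associated positive mass theorem. The hypothesis is a real restriction. When $n\geq 4$, every finitely presented group is the fundamental group of a closed $n$-manifold of positive scalar curvature, and such a group may be infinite without having any proper subgroup of finite index \cite{Hi}. To our knowledge, the validity of \eqref{aubin} for general coverings has remained open.

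We show in Theorem~\ref{main} that \eqref{aubin} always holds. In fact there is a $\delta=\delta(M,[g])>0$ such that
\[
Y(M')\geq Y(M)+\delta\qquad\text{for every nontrivial connected covering } M'\to M .
\]
Our second result, Theorem~\ref{existence}, is that $Y(M')$ is attained on every normal covering, and in particular on the universal covering. Gro\ss e \cite{Gr} had treated existence on manifolds of positive scalar curvature with a cocompact group of isometries, assuming that the Yamabe constant is less than $Y_n$. We need no such assumption, and we determine when it holds: $Y(M')=Y_n$ exactly when $M$ is locally conformally flat and $M'$ is its universal covering. For coverings which are not normal we give a group-theoretic condition which forces existence and another which rules it out. Finally, the Yamabe constant is a continuous and strictly decreasing function on the space of normal subgroups of $\pi_1(M)$.

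The argument makes no use of finite coverings. A test function on $M'$ is pushed down to $M$ by taking its $\ell^p$ norm along the fibres. Averaging of this sort appears in Aubin's proof, and in the work of Schoen and Yau \cite{SY} on conformal immersions. It yields a strict inequality as soon as there is a minimizer upstairs. There need not be one, however. We get around this by letting the covering vary: below the level $Y_n$, a minimizing sequence converges to a minimizer on a possibly different covering, whose group is a limit of conjugates of $\pi_1(M')$. Since $\pi_1(M)$ is finitely generated, this limiting covering is again nontrivial.

The level $Y_n$ itself is handled by Theorem~\ref{rigid}, which applies to all complete manifolds of nonnegative scalar curvature. Here we rely on two deep results, the positive mass theorem with arbitrary ends and the Liouville theorem of Schoen and Yau. The rigidity part of the former is not available to us, because the metric defined by the Green function may be incomplete. We use instead that the mass vanishes at every point simultaneously.

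Positivity of $Y(M)$ is needed in \eqref{aubin}, as one sees from the finite coverings of a flat torus. We also stress that our minimizers define metrics of constant scalar curvature and finite volume which need not be complete. On $\RR\times S^{n-1}$, for instance, one obtains the round sphere with two points removed.

\section{The comparison inequality}
In this section we compare the Yamabe constants of a manifold and of one of its coverings. Neither compactness nor completeness is needed. All manifolds are connected and without boundary.

\subsection{The energy space}
Let $L=L_g=-\Delta_g+c_n\scal_g$. If $\hg=w^{\frac4{n-2}}g$, then
\begin{equation}
L_{\hg}f=w^{1-p}L_g(wf),\qquad dV_{\hg}=w^p\,dV_g,\qquad E_{\hg}(f)=E_g(wf).
\label{cov}
\end{equation}
Suppose that $\scal_g\geq0$ and $Y(N)>0$, and let $\calH=\calH(N,g)$ be the completion of $C_c^\infty(N)$ for the norm $E^{1/2}$. This is a Hilbert space of functions in $L^p\cap W^{1,2}_{\rm loc}$, and if $v\in\calH$ then $|v|\in\calH$ with the same energy. By \eqref{cov} the same is true for every metric conformal to $g$.

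We say that $Y(N)$ is \emph{attained} if $Q(u)=Y(N)$ for some nonzero $u\in\calH$. We may then take $u\geq0$ and $\|u\|_p=1$, so that $Lu=Y(N)u^{p-1}$. Trudinger's regularity theorem \cite{T} and the maximum principle show that $u$ is smooth and positive. Thus $u^{\frac4{n-2}}g$ has constant scalar curvature and volume one.

\begin{lem}\label{improve}
Suppose that $\scal_g\geq0$ and $Y(N)>0$, and let $K\subset N$ be compact. There is a conformal metric $g'\geq g$ whose scalar curvature is nonnegative on $N$ and positive on $K$.
\end{lem}
\begin{proof}
Choose $\varphi\in C_c^\infty(N)$ which is nonnegative, and positive on $K$. The functional $\frac12E(v)-\int\varphi v$ has a unique minimizer $v\in\calH$. It is smooth and solves $Lv=\varphi$, and $v\geq 0$ because $|v|$ is also a minimizer. Since $L(1+v)=c_n\scal_g+\varphi$, we may take $g'=(1+v)^{\frac4{n-2}}g$.
\end{proof}

\subsection{Pushing functions down}
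Let $\pi:N'\to N$ be a Riemannian covering. Given $f\in\Lip_c(N')$, define
\[
F(x)=\Big(\sum_{y\in\pi^{-1}(x)}|f(y)|^p\Big)^{1/p},\qquad
D_f(x)=\sum_{y\in\pi^{-1}(x)}f(y)^2-F(x)^2 .
\]
The function $t\mapsto t^{2/p}$ is strictly concave and vanishes at $0$, hence is subadditive. Therefore $D_f\geq0$, and if $y_1\neq y_2$ lie over $x$, then
\begin{equation}
D_f(x)\geq \theta\big(f(y_1),f(y_2)\big),\qquad \theta(a,b):=a^2+b^2-(|a|^p+|b|^p)^{2/p}.
\label{twosheets}
\end{equation}
Here $\theta\geq0$, and $\theta(a,b)>0$ when $ab\neq0$.

\begin{lem}\label{push}
The function $F$ lies in $\Lip_c(N)$, satisfies $\|F\|_p=\|f\|_p$, and
\[
E(F)\leq E(f)-c_n\int_N\scal_g\,D_f\,dV_g .
\]
\end{lem}
\begin{proof}
Over a sufficiently small ball, only finitely many sheets meet the support of $f$. Let $f_1,\dots,f_m$ be the restrictions of $f$ to these sheets, regarded as functions on the ball. Then $F$ is the $\ell^p$ norm of $(f_1,\dots,f_m)$, so it is Lipschitz. At almost every point, and for every unit vector $v$,
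\[
|dF(v)|\leq\Big(\sum_i|df_i(v)|^p\Big)^{1/p}\leq\Big(\sum_i|\nabla f_i|^2\Big)^{1/2}.
\]
The support of $F$ is $\pi(\supp f)$. The assertions follow on integrating over $N$.
\end{proof}

\begin{prop}\label{strict}
If $\scal_g\geq0$, then $Y(N)\leq Y(N')$. Suppose in addition that $\scal_g\not\equiv0$, that the covering is nontrivial, and that $Y(N')$ is positive and attained. Then $Y(N)<Y(N')$.
\end{prop}
\begin{proof}
The first statement is immediate from Lemma~\ref{push}. For the second, let $u>0$ be a normalized minimizer on $N'$. Choose $f_j\in C_c^\infty(N')$ with $\|f_j\|_p=1$ which converge to $u$ in $\calH$ and almost everywhere. Let $B\subset N$ be an evenly covered ball on which $\scal_g>0$, and let $u_1,u_2$ be the restrictions of $u$ to two different sheets over $B$. By Lemma~\ref{push}, \eqref{twosheets} and Fatou's lemma,
\[
Y(N)\leq Y(N')-c_n\int_B\scal_g\,\theta(u_1,u_2)\,dV_g<Y(N'). \qedhere
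\]
\end{proof}

\section{Complete manifolds with maximal Yamabe constant}
We now extend the theorem of Aubin and Schoen on the equality $Y=Y_n$ to complete manifolds with $\scal_g\geq0$. After listing the results we need, we study the Green function in dimensions $3$, $4$ and $5$, and then prove the rigidity statement.

\subsection{Results from the literature}
We shall use the following four facts.
\begin{enumerate}
\item[i)] (Aubin \cite{Au1}.) If $n\geq6$ and the Weyl tensor is nonzero at a point, then there is a function $f$, supported near that point, with $Q(f)<Y_n$.

\item[ii)] (Positive mass theorem with arbitrary ends \cite{LLU,Zh}; see also \cite{LUY2}.) Let $3\leq n\leq7$. Suppose that a complete $n$-manifold of nonnegative scalar curvature has an end which is asymptotically flat of order greater than $\frac{n-2}2$, and on which the scalar curvature is integrable. Then the ADM mass of that end is nonnegative. Nothing is assumed about the other ends. Orientability is irrelevant, since the end lifts to the orientation covering.

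\item[iii)] (Liouville theorem of Schoen and Yau \cite{SY}, completed in \cite{LUY1,CL}.) Let $N$ be complete with nonnegative scalar curvature, $n\geq3$, and let $\Phi:N\to S^n$ be a conformal immersion. Then $\Phi$ is injective and $\partial\Phi(N)$ has Newtonian capacity zero. A set of capacity zero does not separate the sphere, so $\Phi(N)$ is the whole complement of this set.

\item[iv)] (Conformal normal coordinates \cite{LP,Cao,Gu}.) Given $o\in N$, there is a conformal metric $\hg$ such that, in $\hg$-normal coordinates near $o$, $\det\hg=1$ and $\scal_{\hg}=O(r^2)$, where $r=|x|$. Let $n\leq5$ and $\kappa=(n-2)|S^{n-1}|$. Any solution of $L_{\hg}G=\kappa\delta_o$ near $o$ has an expansion
\begin{equation}
G=r^{2-n}+A+O(r),
\label{expansion}
\end{equation}
which may be differentiated twice. If $\psi$ is smooth near $o$, then $(G+\psi)^{\frac4{n-2}}\hg$ is asymptotically flat in the coordinates $x/r^2$, of order $1$ if $n=3$ and of order $2$ if $n=4,5$. Its mass is a positive dimensional multiple of $A+\psi(o)$. These statements are \cite[Lemma 6.4, Theorem 6.5, Lemma 9.7]{LP}. They are local, since two solutions differ by a smooth function and the mass is computed from the expansion alone.
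\end{enumerate}

\subsection{The Green function in low dimensions}
Throughout this subsection $3\leq n\leq5$, the metric $g$ is complete, $\scal_g\geq0$ and $Y(N)>0$. Fix $o\in N$ and a metric $\hg$ as in iv). The symbols $L$, $E$, $\calH$ and $dV$ now refer to $\hg$. Near $o$, the Laplacian of a radial function is its Euclidean Laplacian.

Let $\zeta$ be a radial cutoff function, supported in the coordinate neighbourhood and equal to $1$ on a ball $B$ about $o$. Then
\[
L(\zeta r^{2-n})=\kappa\delta_o+\rho,
\]
where $\rho$ has compact support and $|\rho|\leq C/r$. In particular $\rho\in L^q$ for some $q>n/2$. Let $\beta\in\calH$ be the solution of $L\beta=-\rho$. It is continuous, and we set
\[
G=\zeta r^{2-n}+\beta,\qquad A=\beta(o).
\]
This does not depend on $\zeta$. Exhaust $N$ by smooth bounded domains $\Omega_j$. Then $\beta$ is the limit of its orthogonal projections $\beta_j$ onto $W^{1,2}_0(\Omega_j)$, and $\zeta r^{2-n}+\beta_j$ is a positive multiple of the Dirichlet Green function of $\Omega_j$. Hence $G\geq0$, and $G>0$ by the maximum principle. The metric
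\[
h=G^{\frac4{n-2}}\hg
\]
on $N\setminus\{o\}$ is scalar flat, though possibly incomplete. We also note that if $v\in\calH$ and $Lv\in C_c^\infty(N)$, then
\begin{equation}
\int G\,Lv\,dV=\kappa v(o)+\int\rho v\,dV+E(\beta,v)=\kappa v(o).
\label{green}
\end{equation}

The first lemma is Schoen's test function argument \cite{S}.

\begin{lem}\label{test}
If $A>0$, then $Y(N)<Y_n$.
\end{lem}
\begin{proof}
Let $U=(\e^2+r^2)^{\frac{2-n}2}$, so that $-\Delta U=n(n-2)\e^2U^{p-1}$, and put
\[
I=\int_{\RR^n}U^p=I_1\e^{-n},\qquad J=\int_{\RR^n}U^{p-1}=J_1\e^{-2}.
\]
Recall that $Y_n=n(n-2)\e^2I^{1-2/p}$. The function $\varphi=\zeta U+\beta$ lies in $\calH$. Outside $B$ we have $L\varphi=L(\zeta(U-r^{2-n}))$, which is $O(\e^2)$ and supported in $\supp\zeta$. In $B$,
\[
L\varphi=n(n-2)\e^2U^{p-1}+c_n\scal_{\hg}\,(U-r^{2-n}).
\]
Since $|U-r^{2-n}|\leq C\e^2r^{2-n}(\e^2+r^2)^{-1}$ and $|\varphi|\leq CU$ there, the last term contributes at most
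\[
C\e^2\int_0^1r^3(\e^2+r^2)^{-n/2}\,dr=O(\e)
\]
to $E(\varphi)=\int\varphi L\varphi$. The integrals of $U^p$ and $U^{p-1}$ over $\RR^n\setminus B$ are bounded, and $\beta$ is continuous. Therefore
\[
E(\varphi)=n(n-2)\e^2\big(I+(A+o(1))J\big).
\]
On the other hand, by convexity,
\[
\int|\varphi|^p\geq\int_B\big(U^p+pU^{p-1}\beta\big)=I+p(A+o(1))J .
\]
As $J/I\to0$, we obtain $Q(\varphi)\leq Y_n\big(1-(A+o(1))J/I\big)$, which is less than $Y_n$ for small $\e$.
\end{proof}

To apply the positive mass theorem we restore completeness by adding a small supersolution to $G$, as in \cite{SY}.

\begin{lem}\label{nonneg}
$A\geq0$.
\end{lem}
\begin{proof}
Write $g=\psi^{\frac4{n-2}}\hg$, so that $L\psi\geq0$. For $\e>0$, the metric $(G+\e\psi)^{\frac4{n-2}}\hg$ on $N\setminus\{o\}$ has an asymptotically flat end at $o$. It dominates $\e^{\frac4{n-2}}g$, and so is complete. Its scalar curvature is $c_n^{-1}\e(G+\e\psi)^{1-p}L\psi\geq0$. This is integrable on the end, because $(G+\e\psi)L\psi$ is integrable near $o$ with respect to $dV$. By ii) and iv), $A+\e\psi(o)\geq0$. Now let $\e\to0$.
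\end{proof}

The next step follows the usual variation of the mass, cf.\ \cite{S} and \cite[\S10]{LP}.

\begin{lem}\label{ricciflat}
If $A=0$, then $\Ric_h=0$.
\end{lem}
\begin{proof}
Let $k$ be a smooth symmetric $2$-tensor with compact support in $N\setminus\{o\}$. For small $|t|$ put
\[
h_t=h+tk,\qquad \hg_t=\hg+t\,G^{-\frac4{n-2}}k .
\]
Then $\hg_t$ is a smooth metric on $N$ which equals $\hg$ near $o$. By Lemma~\ref{improve}, there is a complete metric $g'=w^{\frac4{n-2}}\hg$ whose scalar curvature is nonnegative, and positive on $\supp k$. For small $|t|$ the metric $w^{\frac4{n-2}}\hg_t$ has the same properties, and its energy form lies between $\frac12E_{g'}$ and $2E_{g'}$. Consequently $Y(N,[\hg_t])>0$, the space $\calH$ is independent of $t$, and all of the above applies to $\hg_t$. In particular its constant $A_t$ is nonnegative.

Let $L_t$ and $dV_t$ belong to $\hg_t$. We have $L_tG=\kappa\delta_o+\sigma_t$, where $\sigma_t$ is smooth, supported in $\supp k$, and $O(t)$. The Green function of $\hg_t$ is thus $G+v_t$, where $v_t\in\calH$ solves $L_tv_t=-\sigma_t$ and has norm $O(t)$. Since $A=0$, we have $A_t=v_t(o)$. Applying \eqref{green} for $\hg_t$, and then \eqref{cov}, gives
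\begin{align*}
\kappa A_t=-\int(G+v_t)\,\sigma_t\,dV_t
&=-c_n\int\scal_{h_t}dV_{h_t}+O(t^2)\\
&=c_n\,t\int\langle\Ric_h,k\rangle_h\,dV_h+O(t^2).
\end{align*}
In the last step we used that $\scal_h=0$. The left side is nonnegative for both signs of $t$, so the coefficient of $t$ vanishes. Since $k$ is arbitrary, $\Ric_h=0$.
\end{proof}

Without completeness we cannot deduce from volume comparison that $h$ is flat. The following local observation, familiar in the theory of conformally Einstein metrics, is enough.

\begin{lem}\label{weyl}
Suppose that $\Ric_h=0$. If $n=3$, then $g$ is locally conformally flat. If $n=4$ or $5$, then the Weyl tensor of $g$ vanishes at $o$.
\end{lem}
\begin{proof}
If $n=3$, then $h$ is flat. The Cotton tensor of $g$ therefore vanishes on $N\setminus\{o\}$, and hence on $N$.

If $n\geq4$, write $h=e^{2f}\hg$, and let $W$ be the Weyl tensor of type $(1,3)$, which is common to both metrics. Its divergence transforms according to
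\[
(\dv_hW)_{jkl}=(\dv_{\hg}W)_{jkl}+(n-3)\,W^i{}_{jkl}\,\partial_if .
\]
The left side is zero by the Bianchi identity, so $W^i{}_{jkl}\partial_if$ is bounded near $o$. By \eqref{expansion}, $r\,df=-2\,dr+O(r)$. Multiplying by $r$ and approaching $o$ in an arbitrary direction, we find that $W(o)=0$.
\end{proof}

\subsection{The rigidity theorem}

\begin{thm}\label{rigid}
Let $(N,g)$ be complete, of dimension $n\geq3$, with $\scal_g\geq0$. Then $Y(N)=Y_n$ if and only if $N$ is simply connected and locally conformally flat. In this case $N$ is conformal to the complement in $S^n$ of a compact set of capacity zero, and $Y(N)$ is attained.
\end{thm}
\begin{proof}
Suppose first that $N$ is simply connected and locally conformally flat. By iii), the developing map identifies $N$ with $S^n\setminus\Lambda$, where $\Lambda$ has capacity zero. Then $C_c^\infty(S^n\setminus\Lambda)$ is dense in $W^{1,2}(S^n)$. Hence $Y(N)=Y_n$, and this is attained by the function which corresponds under \eqref{cov} to a constant on the sphere.

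Conversely, suppose that $Y(N)=Y_n$. If $n\geq6$, then $N$ is locally conformally flat by i). If $n\leq5$, then Lemmas~\ref{test} and \ref{nonneg} show that $A=0$ for every choice of the point $o$, and Lemmas~\ref{ricciflat} and \ref{weyl} give the same conclusion. The first part of the proof now applies to the universal covering $\widetilde N$, so $Y(\widetilde N)=Y_n$ is attained. By Lemma~\ref{improve} we may assume that $\scal_g\not\equiv0$. If $N$ were not simply connected, Proposition~\ref{strict} would give $Y(N)<Y_n$.
\end{proof}

\section{The Yamabe problem on coverings of a closed manifold}
For the rest of the paper, $M$ is a closed manifold of dimension $n\geq3$ with a conformal class of positive Yamabe constant. We fix a metric $g$ in this class with $\scal_g>0$. We first describe the space of all coverings of $M$, then prove a compactness result in which the covering is allowed to vary, and finally deduce the main theorems.

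\subsection{The space of coverings}
Let $\Gamma=\pi_1(M)$ act on the universal covering $\widetilde M$, and fix $\tilde o\in\widetilde M$. Every connected covering has the form $M_H=H\backslash\widetilde M$ for a subgroup $H\subset\Gamma$. We write $o_H$ for the image of $\tilde o$, and
\[
Y(H)=Y(M_H).
\]
Each $M_H$ is complete, and $\calH(M_H)=W^{1,2}(M_H)$, with norms which are equivalent uniformly in $H$. If $K\subset H$, then $M_K$ covers $M_H$. Proposition~\ref{strict} therefore gives
\begin{equation}
0<Y(\Gamma)\leq Y(H)\leq Y(K),
\label{mono}
\end{equation}
and moreover
\begin{equation}
Y(H)<Y(K)\quad\text{if } K\subsetneq H \text{ and } Y(K) \text{ is attained}.
\label{smono}
\end{equation}
Conjugate subgroups define isometric coverings. Replacing $H$ by a conjugate amounts to moving $o_H$ within its fibre, and in this way $o_H$ can be brought within distance $\operatorname{diam}M$ of any given point.

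Let $\Sub(\Gamma)$ be the set of subgroups, with the Chabauty topology. Thus $H_j\to H$ means that each $\gamma\in H$ lies in $H_j$ for large $j$, and each $\gamma\notin H$ lies outside $H_j$ for large $j$. As a closed subset of $\{0,1\}^\Gamma$, this space is compact and metrizable. The ball $B(o_H,R)$ is the quotient of $B(\tilde o,R)$ by an equivalence relation which involves only the finitely many $\gamma\in H$ with $d(\tilde o,\gamma\tilde o)<2R$. Hence if $H_j\to H$ and $R$ is fixed, then $B(o_{H_j},R)$ and $B(o_H,R)$ are the same Riemannian manifold for large $j$. Any test function on $M_H$ can thus be transplanted to $M_{H_j}$, and so
\begin{equation}
\limsup_{j\to\infty}Y(H_j)\leq Y(H)\quad\text{if } H_j\to H.
\label{usc}
\end{equation}

\subsection{Sobolev inequalities}
We need two classical inequalities, due to Aubin \cite{Au3} and Lions \cite{Li}, with constants which do not depend on the covering.

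\begin{lem}\label{sobolev}
There is a constant $C$, and for each $\e>0$ a constant $C_\e$, such that for every subgroup $H$ and every $f\in\Lip_c(M_H)$,
\begin{align}
(Y_n-\e)\|f\|_p^2&\leq\|\nabla f\|_2^2+C_\e\|f\|_2^2,\label{sob}\\
\int|f|^{2+\frac4n}&\leq C\,E(f)\,\sup_{x\in M_H}\Big(\int_{B(x,1)}f^2\Big)^{2/n}.\label{lions}
\end{align}
\end{lem}
\begin{proof}
Recall that $Y_n$ is the best Euclidean Sobolev constant. Cover $M$ by finitely many embedded geodesic balls, so small that $(Y_n-\e)\|\varphi\|_p^2\leq\|\nabla\varphi\|_2^2$ for functions supported in any one of them. Choose smooth functions supported in these balls whose squares add up to $1$. Lift each of them to every sheet over its ball, and call the resulting functions $\chi_a$. Then $\sum\chi_a^2=1$, and $\sum|\nabla\chi_a|^2$ is the lift of a fixed function on $M$. Hence
\[
(Y_n-\e)\|f\|_p^2\leq(Y_n-\e)\sum_a\|\chi_af\|_p^2\leq\sum_a\|\nabla(\chi_af)\|_2^2
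=\|\nabla f\|_2^2+\int f^2\sum_a|\nabla\chi_a|^2,
\]
which gives \eqref{sob}.

Now fix one such cover, by balls of radius less than $1$. On each sheet $V$, the H\"older and Sobolev inequalities give
\[
\int_V|f|^{2+\frac4n}\leq\|f\|_{L^2(V)}^{4/n}\,\|f\|_{L^p(V)}^2\leq C\,\|f\|_{L^2(V)}^{4/n}\,\|f\|_{W^{1,2}(V)}^2 .
\]
The overlap of the sheets is bounded by the number of balls, so \eqref{lions} follows by summation.
\end{proof}

\subsection{Compactness below the level of the sphere}

\begin{prop}\label{compact}
Let $H_j$ be subgroups of $\Gamma$ with $Y(H_j)\to y<Y_n$. After passing to a subsequence and replacing each $H_j$ by a conjugate, $H_j$ converges to a subgroup $H$ such that $Y(H)=y$ and $Y(H)$ is attained.
\end{prop}
\begin{proof}
Choose nonnegative $f_j\in\Lip_c(M_{H_j})$ with $\|f_j\|_p=1$ and $E(f_j)\to y$. These are bounded in $W^{1,2}$. We claim that
\[
m_j:=\sup_x\int_{B(x,1)}f_j^2
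\]
does not tend to $0$. Suppose that it does, so that $\int f_j^{2+4/n}\to0$ by \eqref{lions}. Fix a small $\eta>0$ and let $f_j^\eta=\max\{f_j-\eta,0\}$. Then
\[
\|f_j^\eta\|_2^2\leq\eta^{-4/n}\int f_j^{2+\frac4n}\longrightarrow0,\qquad
\|f_j-f_j^\eta\|_p^p\leq\eta^{p-2}\|f_j\|_2^2 .
\]
Since $\|\nabla f_j^\eta\|_2^2\leq E(f_j)$, applying \eqref{sob} to $f_j^\eta$ and letting $j\to\infty$ yields
\[
(Y_n-\e)\big(1-C\eta^{2/n}\big)^2\leq y .
\]
This is impossible when $\e$ and $\eta$ are small, and the claim follows.

After passing to a subsequence and conjugating, we may therefore assume that the integral of $f_j^2$ over $B(o_{H_j},1+\operatorname{diam}M)$ is bounded away from zero, and that $H_j\to H$. Transplant $f_j$ to larger and larger balls in $M_H$. A further subsequence converges to a function $u\geq0$, weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^q_{\rm loc}$ for every $q<p$. Then $u\in W^{1,2}(M_H)$ and $0<\|u\|_p\leq1$.

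Let $\varphi\in C_c^\infty(M_H)$ and $t\in\RR$. For large $j$ we may regard $\varphi$ as a function on $M_{H_j}$. By convexity of the square of the $L^p$ norm,
\[
E(f_j+t\varphi)\geq Y(H_j)\|f_j+t\varphi\|_p^2\geq Y(H_j)\Big(1+2t\int f_j^{p-1}\varphi\Big).
\]
In the limit this becomes
\[
2t\,E(u,\varphi)+t^2E(\varphi)\geq2t\,y\int u^{p-1}\varphi .
\]
Since $t$ is arbitrary, $Lu=yu^{p-1}$ weakly. As $C_c^\infty(M_H)$ is dense in $W^{1,2}(M_H)$, we may test this equation with $u$, and obtain
\[
Y(H)\leq Q(u)=y\,\|u\|_p^{p-2}\leq y .
\]
But $y\leq Y(H)$ by \eqref{usc}. Thus equality holds throughout, and $u$ is a minimizer.
\end{proof}

\subsection{Aubin's lemma}
We can now prove the result announced in the introduction.

\begin{thm}\label{main}
Let $(M,[g])$ be a closed conformal manifold of dimension $n\geq3$ with $Y(M)>0$. There exists $\delta>0$ such that
\[
Y(M')\geq Y(M)+\delta
\]
for every nontrivial connected covering $M'\to M$, whether finite or infinite, normal or not. Moreover, a connected covering $M'$ satisfies $Y(M')=Y_n$ if and only if it is the universal covering and $g$ is locally conformally flat.
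\end{thm}
\begin{proof}
The last sentence is a special case of Theorem~\ref{rigid}. For the first assertion we may assume that $\Gamma$ is nontrivial, so that $Y(\Gamma)<Y_n$. Let $y$ be the infimum of $Y(H)$ over the proper subgroups of $\Gamma$. We must show that $y>Y(\Gamma)$, and this is clear if $y=Y_n$.

If $y<Y_n$, Proposition~\ref{compact} provides a limit $H$ of proper subgroups $H_j$ such that $Y(H)=y$ is attained. Now $H$ is itself proper. Indeed, otherwise $H_j$ would contain a fixed finite set of generators of $\Gamma$ for large $j$. Hence $Y(\Gamma)<Y(H)=y$ by \eqref{smono}.
\end{proof}

\subsection{Existence and nonexistence of minimizers}
It remains to decide when the minimizer lives on the covering from which one started. Denote by $\mathcal C(H)$ the closure in $\Sub(\Gamma)$ of the set of conjugates of $H$.

\begin{thm}\label{existence}
Let $(M,[g])$ be as in Theorem~\ref{main}, and let $H$ be a subgroup of $\pi_1(M)$.
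\begin{itemize}
\item[a)] There is a $K\in\mathcal C(H)$ such that $Y(K)=Y(H)$ and $Y(K)$ is attained.
\item[b)] If every element of $\mathcal C(H)$ is contained in a conjugate of $H$, then $Y(H)$ is attained. In particular, the Yamabe constant of every normal covering of $M$ is attained by a smooth positive function.
\item[c)] If some element of $\mathcal C(H)$ strictly contains $H$, then $Y(H)$ is not attained.
\end{itemize}
\end{thm}
\begin{proof}
If $Y(H)=Y_n$, then a) holds with $K=H$ by Theorem~\ref{rigid}. Otherwise a) is Proposition~\ref{compact} for the constant sequence.

For b), take $K$ as in a), and let $H'$ be a conjugate of $H$ which contains it. Since $Y(H')=Y(K)$, it follows from \eqref{smono} that $K=H'$. Thus $M_H$ is isometric to $M_K$, which carries a minimizer.

For c), let $K\in\mathcal C(H)$ strictly contain $H$. Then $Y(H)\leq Y(K)$ by \eqref{usc}. If $Y(H)$ were attained, \eqref{smono} would give $Y(K)<Y(H)$.
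\end{proof}

\begin{rem}
A finitely generated limit of subgroups $H_j$ is contained in $H_j$ for large $j$. Hence b) applies whenever all elements of $\mathcal C(H)$ are finitely generated. This covers every finite subgroup of any $\Gamma$, and every subgroup of a virtually polycyclic $\Gamma$. We make no claim about subgroups which satisfy neither b) nor c).
\end{rem}

\begin{cor}\label{example}
For each $n\geq4$ there are a closed $n$-manifold $M$ which admits positive scalar curvature, and a covering $M'\to M$, such that $Y(M')$ is not attained for any conformal class of positive type on $M$.
\end{cor}
\begin{proof}
Let $\Gamma=\langle a,t\mid tat^{-1}=a^2\rangle$. This is the fundamental group of a manifold $M$ obtained from the connected sum of two copies of $S^1\times S^{n-1}$ by surgery on one circle. The surgery has codimension at least three, so $M$ admits positive scalar curvature \cite{GL}. The element $a$ has infinite order, so $H=\langle a\rangle$ has index two in its conjugate $t^{-1}Ht$. Now apply Theorem~\ref{existence} c).
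\end{proof}

In this example $M'$ is a double covering of an isometric copy of itself. Thus Aubin's lemma fails for a noncompact base, even one with bounded geometry and uniformly positive scalar curvature.

\subsection{Dependence on the covering}
We conclude by showing that nothing of this sort happens among normal coverings. For descending chains of normal subgroups of finite index, the convergence below is due to Akutagawa \cite{Ak}.

\begin{thm}\label{continuity}
Let $(M,[g])$ be as in Theorem~\ref{main}. If $K$ is normal in $\pi_1(M)$ and $K\subsetneq H$, then $Y(H)<Y(K)$. If $H_j$ are normal subgroups and $H_j\to H$, then $Y(H_j)\to Y(H)$.
\end{thm}
\begin{proof}
The first statement follows from Theorem~\ref{existence} b) and \eqref{smono}. If the second were false, then by \eqref{usc} some subsequence would satisfy $Y(H_j)\to y<Y(H)\leq Y_n$. Conjugation does not change the $H_j$, so the limit furnished by Proposition~\ref{compact} is $H$ itself. Hence $Y(H)=y$, a contradiction.
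\end{proof}

\begin{thebibliography}{LUY2}

\bibitem[Ak]{Ak} K. Akutagawa, \emph{Aubin's lemma for the Yamabe constants of infinite coverings and a positive mass theorem}, Math. Ann. 352 (2012), 829--864.

\bibitem[AN]{AN} K. Akutagawa and A. Neves, \emph{$3$-manifolds with Yamabe invariant greater than that of $\RR P^3$}, J. Differential Geom. 75 (2007), 359--386.

\bibitem[Au1]{Au1} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem[Au2]{Au2} T. Aubin, \emph{The scalar curvature}, in: Differential Geometry and Relativity, Reidel, Dordrecht, 1976, 5--18.

\bibitem[Au3]{Au3} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem[Cao]{Cao} J. Cao, \emph{The existence of generalized isothermal coordinates for higher dimensional Riemannian manifolds}, Trans. Amer. Math. Soc. 324 (1991), 901--920.

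\bibitem[CL]{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem[Gr]{Gr} N. Gro\ss e, \emph{The Yamabe equation on manifolds of bounded geometry}, Comm. Anal. Geom. 21 (2013), 957--978.

\bibitem[G\"u]{Gu} M. G\"unther, \emph{Conformal normal coordinates}, Ann. Global Anal. Geom. 11 (1993), 173--184.

\bibitem[Hi]{Hi} G. Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. 26 (1951), 61--64.

\bibitem[LLU]{LLU} D. A. Lee, M. Lesourd and R. Unger, \emph{Density and positive mass theorems for incomplete manifolds}, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 194.

\bibitem[LP]{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

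\bibitem[LUY1]{LUY1} M. Lesourd, R. Unger and S.-T. Yau, \emph{Positive scalar curvature on noncompact manifolds and the Liouville theorem}, arXiv:2009.12618.

\bibitem[LUY2]{LUY2} M. Lesourd, R. Unger and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. 128 (2024), 257--293.

\bibitem[Li]{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem[S]{S} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. 20 (1984), 479--495.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988), 47--71.

\bibitem[T]{T} N. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 265--274.

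\bibitem[Zh]{Zh} J. Zhu, \emph{Positive mass theorem with arbitrary ends and its application}, Int. Math. Res. Not. IMRN (2023), 9880--9900.

\end{thebibliography}
\end{document}
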